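\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{geometry}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A Supermartingale and a Pigeonhole:\\
Short Proofs for the No Restart Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The No Restart Random Walk (NRRW) grows a tree by attaching a leaf to its own
position once every $s$ steps. Iacobelli, Figueiredo and Neglia proved that it is
transient with light-tailed degrees for $s=1$, and recurrent with heavy-tailed
degrees for even $s$. We give a short, self-contained proof of this dichotomy.
\begin{description}
\item[$s=1$:] one explicit supermartingale shows that the walker returns to its
current vertex with probability at most $3/4$ (at most $11/12$ at the root),
whatever its past. Transience and geometric degree tails follow.
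\item[$s$ even:] by the pigeonhole principle, \emph{every} possible trajectory
visits some vertex infinitely often. By a telescoping product, infinitely many
visits almost surely spread from a vertex to its neighbors. Recurrence follows.
\end{description}
Neither argument needs a coupling, an auxiliary Markov chain or an estimate of
how long the walker stays trapped.
\end{abstract}

\section{Introduction}\label{sec:intro}

Letting a random walk choose where new vertices attach is a way to grow a network
using only local information. In the model of Saram\"aki and Kaski~\cite{SK},
analyzed by Cannings and Jordan~\cite{CJ}, a fresh walk is launched for each new
vertex. Amorim, Figueiredo, Iacobelli and Neglia~\cite{AFIN} proposed to use a
single walk throughout. Their No Restart Random Walk (NRRW) starts at a vertex
carrying a loop and alternates two operations forever:
\begin{enumerate}
\item the walker makes $s$ steps of simple random walk on the existing graph;
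\item a leaf is attached to the vertex it has reached.
\end{enumerate}

The main result of Iacobelli, Figueiredo and Neglia~\cite{IFN} is a dichotomy.
For $s=1$, the number of visits to a vertex and its degree have geometric tails,
so the walker is transient (their Theorem~1 and Corollary~1; a version appears
already in~\cite{AFIN}). For even $s$, every vertex is visited infinitely often
and the degree of a non-leaf has at least a power-law tail (their Theorem~2 and
Proposition~1). We prove all four statements. Throughout, numbered references
to~\cite{IFN} are to its arXiv version.

Why can recurrence be proved quickly? The proof in~\cite{IFN} shows that each
excursion from the root ends. It bounds the time spent bouncing between a vertex
and its neighbors using Stirling's formula, removes these bounces from the
two-step walk, and identifies the result as a finite homogeneous Markov chain.
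Excursions that start at odd times require a modified graph. A coupling then
carries recurrence from the root to the other vertices. We keep the parity
observation behind that proof, but ask only for \emph{some} vertex that is
visited infinitely often. Such a vertex exists for a deterministic reason
(Lemma~\ref{lem:pigeon}). It depends on the trajectory, so we state the passage
from a vertex to its neighbors trajectory by trajectory
(Lemma~\ref{lem:spread}). That passage has to be proved in any case, and now it
is the only probabilistic step. The trapping estimate, the embedded chain and the
modified graph all disappear.

For $s=1$, the source of the drift was found in~\cite{AFIN,IFN}: a walker that
backtracks lands on a vertex with at least three neighbors. There it is exploited
by coupling the two-step level process with a lazy biased walk, after discarding
the loop. We build it into a weight instead, following the classical Lyapunov
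function method~\cite{MPW}. A one-step inequality replaces the coupling, covers
the loop, and gives explicit constants.

Later work has treated more general models. Figueiredo et al.~\cite{FIORR} proved
positive speed when a leaf is added with probability $p$ at each step.
Iacobelli, Ribeiro, Valle and Zuazn\'abar~\cite{IRVZ} allowed random numbers of
leaves, proved ballisticity for all odd $s$, and extended recurrence for even
$s$, again using parity and propagation along edges. For $s=1$,
Blanc-Renaudie et al.~\cite{BCCLS} located the transition of a biased walk by
means of urns and a branching Markov chain, and Alves and Ribeiro~\cite{AR}
obtained exponential tails for renewal times. Lemma~\ref{lem:spread} is a
pathwise form of \cite[Lemma~2]{IFN}. Close relatives appear
in~\cite{IRVZ,BCCLS}, and the reasoning is familiar from reinforced
processes~\cite{Pem}. What is new here, to our knowledge, is its combination with
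Lemma~\ref{lem:pigeon}, and the supermartingale of Section~\ref{sec:one}.

Apart from the dichotomy, \cite{IFN} also studies the proportion of leaves. We
recover the limit $1$ for $s=2$. For even $s\ge4$ we prove a lower bound that is
weaker than the one stated there; Remark~\ref{rem:leaves} explains the
difference.

Section~\ref{sec:model} fixes the notation. Sections~\ref{sec:one}
and~\ref{sec:even} deal with $s=1$ and with even $s$, and are independent of each
other. Section~\ref{sec:final} collects some closing comments.

\section{The Model}\label{sec:model}

Fix an integer $s\ge1$. The graph $G_0$ consists of the root $r=0$ and a loop at
$r$, and $W_0=r$. Write $d_t(v)$ for the degree of $v$ in $G_t$, the loop
counting twice as in~\cite{IFN}. Given the past, the walker moves from $W_t=v$ to
$W_{t+1}$ along an edge of $G_t$ at $v$. Each ordinary edge is chosen with
probability $1/d_t(v)$, and the loop, if $v=r$, with probability $2/d_t(r)$. If
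$s$ divides $t+1$, then $G_{t+1}$ is $G_t$ with a new leaf, labeled $(t+1)/s$,
attached to $W_{t+1}$. Otherwise $G_{t+1}=G_t$.

Let $\F_t=\sigma(W_0,\dots,W_t)$; it determines $G_t$. Apart from the loop,
$G_t$ is a tree rooted at $r$, and the distance between two vertices never
changes once both exist. The \emph{level} of a vertex is its distance from $r$.
A vertex is never counted as its own neighbor. The degree of a vertex changes
only when the walker visits it, and by at most one per visit.

The walker is \emph{recurrent} if almost surely it visits every vertex infinitely
often, and \emph{transient} if almost surely it visits every vertex finitely
often.

\section{NRRW with $s=1$}\label{sec:one}

Let $J_v=\#\{t\ge1:W_t=v\}$. Put $\lambda_v=3/4$ for $v\ne r$, and
$\lambda_r=11/12$.

\begin{theorem}\label{thm:one}
Let $s=1$. For every vertex $v$, every $t\ge1$ and every $k\ge0$,
\begin{equation}\label{eq:returns}
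\Prob\big(\#\{u>t:W_u=v\}\ge k\mid\F_t\big)\le\lambda_v^{\,k}
\qquad\text{on }\{W_t=v\}.
\end{equation}
In particular $\Prob(J_v\ge k+1\mid J_v\ge1)\le\lambda_v^{\,k}$, and the walker
is transient.
\end{theorem}

In~\eqref{eq:returns} we count the visits after the conditioning time, as in the
explanation that accompanies \cite[Theorem~1]{IFN}. (If the visit at time $t$
were included, the probability for $k=1$ would be $1$.)

The proof follows an exponential of the distance to $v$. At a vertex with only
two neighbors the distance has no drift, so we charge an extra factor there. The
factor is recovered if the walker steps back toward $v$.

\begin{proof}
Suppose $W_t=v$, and let $\sigma=\inf\{u>t:W_u=v\}$. For $u>t$, let $D_u$ be the
distance from $W_u$ to $v$, let $m_u$ be the number of neighbors of $W_u$ in
$G_u$, and set
\[
M_u=c_u\Big(\frac23\Big)^{D_u},\qquad
c_u=\begin{cases}
9/8&\text{if $W_u\ne v$ and $m_u=2$,}\\
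1&\text{otherwise.}
\end{cases}
\]
We claim that $(M_{u\wedge\sigma})_{u>t}$ is a supermartingale. Let $t<u<\sigma$.
Then $m_u\ge2$, because $W_u$ is adjacent both to the next vertex on the path to
$v$ and to the leaf just added. There are three kinds of step.
\begin{itemize}
\item \emph{Along the loop.} The distance is unchanged and $W_u$ gains a
neighbor, so $c_{u+1}=1$ and $M_{u+1}\le M_u$.
\item \emph{Toward $v$.} The walker lands on $v$ or on an interior vertex of the
path to $v$. Such a vertex already had two neighbors and now gains another. In
both cases $c_{u+1}=1$, so $M_{u+1}=\frac32(\frac23)^{D_u}$.
\item \emph{Away from $v$.} Here
$M_{u+1}\le\frac98(\frac23)^{D_u+1}=\frac34(\frac23)^{D_u}$.
\end{itemize}
Given $\F_u$ and that the loop is not used, the step is uniform among the $m_u$
neighbors, exactly one of which is closer to $v$. The conditional mean of
$M_{u+1}$ is then at most
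\[
\Big(\frac1{m_u}\cdot\frac32+\frac{m_u-1}{m_u}\cdot\frac34\Big)
\Big(\frac23\Big)^{D_u}
=\frac34\Big(1+\frac1{m_u}\Big)\Big(\frac23\Big)^{D_u}\le M_u,
\]
since $\frac34(1+\frac1m)$ equals $\frac98$ for $m=2$ and is at most $1$ for
$m\ge3$. This proves the claim.

We have $M_u\ge0$, and $M_\sigma=1$ when $\sigma<\infty$. Hence, on
$\{W_{t+1}\ne v\}$,
\[
\Prob(\sigma<\infty\mid\F_{t+1})\le M_{t+1}\le\frac98\cdot\frac23=\frac34 .
\]
The event $W_{t+1}=v$ is impossible for $v\ne r$. For $v=r$ it has conditional
probability $2/d_t(r)\le\frac23$, as $t\ge1$, and
$\frac23+\frac13\cdot\frac34=\frac{11}{12}$. So
$\Prob(\sigma<\infty\mid\F_t)\le\lambda_v$ in all cases. Applying this at the
successive visits to $v$ gives~\eqref{eq:returns}. Starting from the first visit
at a positive time gives the bound on $J_v$. Thus each of the countably many
$J_v$ is almost surely finite. \qed
\end{proof}

Each visit at a positive time adds one leaf. So the final degree
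$d_\infty(v)=\lim_t d_t(v)$ equals $1+J_v$ for $v\ne r$, and $2+J_r$ for the
root, where $J_r\ge1$ because $W_1=r$. This yields the degree bound.

\begin{corollary}\label{cor:one}
Let $s=1$. For $v\ne r$ and $k\ge0$,
\[
\Prob\big(d_\infty(v)\ge k+2\mid J_v\ge1\big)\le(3/4)^k,
\qquad
\Prob\big(d_\infty(r)\ge k+3\big)\le(11/12)^k .
\]
\end{corollary}

\section{NRRW with even $s$}\label{sec:even}

When $s$ is even, leaves are added only at even times. We draw from this the
power-law bound, recurrence, and a bound on the proportion of leaves. The proof
of recurrence uses nothing from the other two subsections.

\subsection{Degrees}\label{sec:degree}

Let $T_v$ be the time at which $v$ receives its first child; thus $T_r=s$. The
computation below is the star computation of \cite[Proposition~1]{IFN}, carried
out directly on the NRRW.

\begin{proposition}\label{prop:degree}
Let $s$ be even and $k\ge1$. For $v\ne r$, on the event
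$\{T_v+(k-1)s\le t\}$,
\[
\Prob\big(d_t(v)\ge k+1\mid\F_{T_v}\big)\ge k^{-s/2}.
\]
For the root, $\Prob(d_t(r)\ge k+2)\ge\big(k(k+1)/2\big)^{-s/2}$ whenever
$t\ge ks$.
\end{proposition}

\begin{proof}
Let $T_v<\infty$. The \emph{burst} at $v$ starts at time $T_v$ and lasts as long
as the walker moves only between $v$ and its children. During the burst the
walker is at $v$ at all even times, so every new vertex is attached to $v$ and
the children of $v$ remain leaves. Let $K(v)$ be the number of children that $v$
acquires in the burst, including the first.

Put $a=1$ if $v\ne r$ and $a=2$ if $v=r$. When $v$ has $j$ children, it acquires
another one within the burst exactly when the next $s/2$ departures from $v$ all
lead to children. Therefore
\begin{equation}\label{eq:burst}
\Prob\big(K(v)\ge k\mid\F_{T_v}\big)
=\prod_{j=1}^{k-1}\Big(\frac{j}{j+a}\Big)^{s/2}
=\begin{cases}
k^{-s/2}&\text{if }v\ne r,\\
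\big(k(k+1)/2\big)^{-s/2}&\text{if }v=r.
\end{cases}
\end{equation}
If $K(v)\ge k$, then $v$ has degree $k+a$ at time $T_v+(k-1)s$, and degrees never
decrease. \qed
\end{proof}

\subsection{Recurrence}\label{sec:recurrence}

The first lemma involves no probability. It rests on the observation
from~\cite{IFN} that, between two crossings of the loop, only finitely many
vertices are able to receive a child.

\begin{lemma}\label{lem:pigeon}
Let $s$ be even. Every possible trajectory visits some vertex infinitely often.
\end{lemma}

\begin{proof}
If the root is visited infinitely often, we are done. Otherwise, take an even
time $t$ after the last visit to the root. Call a vertex \emph{black} if its
level has the same parity as the level of $W_t$. From time $t$ on, each step
changes the level by one, so the walker is on a black vertex at every even time.
Each vertex created after time $t$ is attached at an even time, hence to a black
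vertex, and so is not black. The infinite sequence $W_t,W_{t+2},W_{t+4},\dots$
therefore takes its values in the finite vertex set of $G_t$, and one value
occurs infinitely often. \qed
\end{proof}

The second lemma holds for every $s$.

\begin{lemma}\label{lem:spread}
Almost surely, for every vertex $v$ that is visited infinitely often, every edge
ever present at $v$ is crossed infinitely often.
\end{lemma}

\begin{proof}
Fix a time $t$ and labels $v,w$. Condition on $\F_t$, suppose that $vw$ is an
edge of $G_t$ (possibly the loop), and put $d=d_t(v)$. Let
$\sigma_1<\sigma_2<\cdots$ be the times of the visits to $v$ after $t$. When
$\sigma_k<\infty$ we have $d_{\sigma_k}(v)\le d+k$, so given $\F_{\sigma_k}$ the
next step leads to $w$ with probability at least $1/(d+k)$. Conditioning
successively,
\[
\Prob\big(\sigma_n<\infty\text{ and }W_{\sigma_k+1}\ne w\text{ for all }k\le n
\mid\F_t\big)
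\le\prod_{k=1}^n\Big(1-\frac1{d+k}\Big)=\frac{d}{d+n}.
\]
Let $n\to\infty$. The event that $vw$ is an edge of $G_t$, that $v$ is visited
infinitely often, and that $vw$ is never crossed after time $t$ thus has
probability zero. Take the union over the countably many triples $(t,v,w)$. \qed
\end{proof}

\begin{theorem}\label{thm:even}
Let $s$ be even. Almost surely every vertex is visited infinitely often, and
every edge, including the loop, is crossed infinitely often.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pigeon}, the set of vertices visited infinitely often is
nonempty. By Lemma~\ref{lem:spread}, almost surely it contains all neighbors of
its members in the connected graph $\bigcup_tG_t$. So it contains every vertex,
and Lemma~\ref{lem:spread} then applies to every edge. \qed
\end{proof}

\subsection{Proportion of leaves}\label{sec:leaves}

The dichotomy is now proved. As a complement, we apply the renewal idea of
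\cite[Theorem~3]{IFN} to the bursts of Section~\ref{sec:degree}. Let $L_n$ be the
number of leaves of $G_{sn}$, and let $\zeta(z)=\sum_{k\ge1}k^{-z}$, so that
$\zeta(1)=\infty$.

\begin{proposition}\label{prop:leaves}
For even $s$, almost surely $\liminf_n L_n/n\ge1-1/\zeta(s/2)$. In particular,
$L_n/n\to1$ almost surely for $s=2$.
\end{proposition}

\begin{proof}
Let $\tau_1<\tau_2<\cdots$ be the times at which a non-root vertex receives its
first child, and let $K_l$ be the number of children acquired in the burst that
starts at $\tau_l$. This burst is over by time $\tau_{l+1}$, so $K_l$ is
$\F_{\tau_{l+1}}$-measurable. By~\eqref{eq:burst},
$\Prob(K_l\ge k\mid\F_{\tau_l})=k^{-s/2}$ on $\{\tau_l<\infty\}$. If
$\tau_l=\infty$, let $K_l$ be an independent variable with this same law. Then
the $K_l$ are i.i.d.\ with mean $\zeta(s/2)$.

Put $N_n=\#\{l:\tau_l\le sn\}$, so that $L_n=n-N_n$. Different bursts create
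different vertices, whence $K_1+\dots+K_{N_n-1}\le n$. If $N_n$ stays bounded,
then $N_n/n\to0$. Otherwise the strong law of large numbers, which also covers
nonnegative variables of infinite mean, gives
$\limsup_nN_n/n\le1/\zeta(s/2)$. \qed
\end{proof}

\begin{remark}\label{rem:leaves}
Theorem~3 of~\cite{IFN} states the lower bound $1-1/(1+2\zeta(s/2))$. For $s=2$
this agrees with Proposition~\ref{prop:leaves}. For even $s\ge4$ it is larger,
and we neither prove nor disprove it. The argument given there compares a sum of
waiting times, measured in walker steps, with $n$, whereas the $n$-th vertex
arrives at step $sn$. With $sn$ in place of $n$, that argument gives
$1-s/(1+2\zeta(s/2))$, which Proposition~\ref{prop:leaves} improves for every
even $s\ge4$. Theorems~\ref{thm:one} and~\ref{thm:even} and the degree bounds do
not depend on this point.
\end{remark}

\section{Closing Remarks}\label{sec:final}

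The proof of Theorem~\ref{thm:even} separates two ingredients. Parity prevents
the walker from escaping to infinity, and the divergence of the harmonic series
prevents it from being trapped. Neither ingredient depends on the details of the
model. The initial graph may be any finite connected graph with at least one
edge: in Lemma~\ref{lem:pigeon}, replace the root by the vertex set of $G_0$ and
the level by the distance to that set. The walker may also attach any number of
leaves between $0$ and a constant $B$ at each even time, chosen as a function of
the past: in Lemma~\ref{lem:spread}, replace $d+k$ by $d+Bk$, and the product
still tends to zero. Some limit on growth is needed, since sufficiently fast
growth traps the walker~\cite{IRVZ}.

The supermartingale, in contrast, uses the fact that a leaf appears at every
step. It does not cover odd $s\ge3$, where transience was conjectured
in~\cite{IFN} and proved in~\cite{IRVZ}. It would be interesting to know whether
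a similar weight, depending also on the time modulo $s$, gives a short proof in
that case.

\end{document}
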